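\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{stmaryrd}
\usepackage[margin = 1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EV}{\operatorname{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\paw}{\operatorname{paw}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\ed}[1]{\left\langle #1 \right\rangle}

\title{The Inducibility of the Paw and of $K_{1,1,2}$ by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inducibility of a graph $H$ is the largest limiting density with which $H$ can occur as an induced subgraph of a large graph. Using semi-definite programming, Hirst showed that the paw has inducibility $3/8$ and that $K_{1,1,2}$ has inducibility $72/125$. We give short, self-contained proofs of both values that need no computer. For the paw we pass to the complement and count each induced copy with a weight equal to the sum of the degrees of its vertices.
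\end{abstract}

\section{Introduction}
Let $H$ and $G$ be graphs on $k$ and $n$ vertices, and let $i(H;G)$ be the proportion of the $k$-subsets of $V(G)$ that induce a copy of $H$. The \textit{inducibility} of $H$, introduced by Pippenger and Golumbic \cite{PG75}, is
\[ i(H) = \lim_{n \to \infty} \ \max_{|V(G)| = n} i(H;G). \]
A graph and its complement have the same inducibility. After the work of Exoo \cite{Exo86} and of Brown and Sidorenko \cite{BS94}, three cases on four vertices were open: the path $P_4$, the complete tripartite graph $K_{1,1,2}$, and the paw $H_{\paw}$, which is a triangle with a pendant edge. Hirst \cite{Hir14} settled the last two by proving that
\[ i(H_{\paw}) = \frac38 \qquad\text{and}\qquad i(K_{1,1,2}) = \frac{72}{125}. \]
His upper bounds use Razborov's flag algebras \cite{Raz07}. Each consists of six positive semi-definite matrices found by computer. They are verified by comparing coefficients over the $34$ graphs on five vertices for the paw, and over the $1044$ graphs on seven vertices for $K_{1,1,2}$.

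Pikhurko, Slia\v{c}an and Tyros \cite{PST19} later proved stability for the paw, again from a computer-generated certificate, and we know of no earlier proof of $i(H_{\paw}) = 3/8$ without one. For $K_{1,1,2}$ a computer-free proof is known. Liu, Mubayi and Reiher \cite{LMR23} determined the inducibility of every complete graph with one edge removed, and Liu, Ma and Zhu \cite{LMZ26} treated all Tur\'an graphs. These proofs first reduce to complete multipartite graphs by symmetrization, as in \cite{BS94}, and then optimize the part sizes.

Our main contribution is an elementary proof for the paw. It consists of two counting lemmas and one inequality between real numbers, and its only tools are differentiation in one variable and the inequality of arithmetic and geometric means (AM--GM). For $K_{1,1,2}$ the simplification is more modest. A one-line count bounds its density in terms of triangles and $4$-cliques. After that no symmetrization theorem for induced densities is needed, and the classical weight-shifting argument of Motzkin and Straus \cite{MS65} and Bollob\'as \cite{Bol76} finishes the proof in a paragraph.

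Section~\ref{sec:prelim} introduces weighted graphs, Section~\ref{sec:method} proves the three estimates for the paw, and Section~\ref{sec:results} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Induced Densities}
All graphs are finite and simple. We write $u \sim v$ when $u$ and $v$ are adjacent; in particular $v \not\sim v$. A \textit{weighting} of $G$ is a probability distribution $\mu$ on $V(G)$, and the \textit{weight} of a set of vertices is its probability. \textit{Random vertices} are always drawn independently from $\mu$, so they may coincide.

Let $H$ be a graph on $\{1,\ldots,k\}$ and let $x_1,\ldots,x_k$ be random vertices. Let $\cE_H$ be the event that, for all $i \ne j$, we have $x_i \sim x_j$ exactly when $ij \in E(H)$. We denote its probability by $t_{\ind}(H;\mu)$, or by $t_{\ind}(H;G)$ when $\mu$ is uniform. If $\Gamma(H)$ is the automorphism group of $H$, then
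\[ t_{\ind}(H;G) = \frac{|\Gamma(H)|}{k!}\, i(H;G) + O_k\!\left(\frac{1}{|V(G)|}\right), \]
where the error comes from repeated vertices. Replacing every vertex of $G$ by the same number of non-adjacent twins does not change $t_{\ind}(H;G)$. Therefore
\begin{equation}\label{eq:tind}
t_{\ind}(H) := \sup_G\ t_{\ind}(H;G) = \frac{|\Gamma(H)|}{k!}\, i(H).
\end{equation}
This is the quantity in which the results of \cite{Hir14} are stated.

\subsection{Optimal Weightings}
For fixed $G$ and $H$, compactness shows that some weighting maximizes $t_{\ind}(H;\mu)$. We use the standard Lagrange condition in the following form.

\begin{lem}\label{lem:opt}
If $\mu$ maximizes $t_{\ind}(H;\mu)$ among the weightings of $G$, then every $g:V(G)\to\mathbb{R}$ satisfies
\[ \EV\big[\one_{\cE_H}\,(g(x_1)+\cdots+g(x_k))\big] = k\, t_{\ind}(H;\mu)\, \EV[g(x_1)]. \]
\end{lem}
\begin{proof}
The identity is linear in $g$ and holds for constants, so we may assume $\EV[g(x_1)]=0$. Then $(1+\varepsilon g)\mu$ is a weighting whenever $|\varepsilon|$ is small, and the density of $H$ under it is $\EV[\one_{\cE_H}\prod_i (1+\varepsilon g(x_i))]$. The derivative of this polynomial at $\varepsilon=0$ must vanish.
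\end{proof}

\subsection{Edge Statistics}
The \textit{degree} $d(v)$ of a vertex is the weight of its neighborhood. For a function $h$ on ordered pairs of adjacent vertices, put
\[ \ed{h} = \sum_{(u,v):\, u\sim v} \mu(u)\mu(v)\,h(u,v). \]
Thus $\ed{1}$ is the expected degree of a random vertex.

For $u \sim v$, let $D = D(u,v)$ be the set of vertices adjacent to neither $u$ nor $v$. Let $\delta$, $\sigma$ and $\gamma$ be the weights of the sets of vertices adjacent to neither, exactly one, and both of $u,v$, respectively. These are functions of $(u,v)$, and $\delta+\sigma+\gamma=1$. We also set
\begin{equation}\label{eq:psi}
\xi = 1-2\delta \in [-1,1], \qquad \psi = \psi(\xi) = \frac{\xi^3}{1+\xi^2}.
\end{equation}

\section{The Degree-Weighted Count}\label{sec:method}
The complement of the paw is $P_3 \cup K_1$, a path on three vertices together with an isolated vertex. Fix any graph $G$ and any weighting $\mu$. Let $a,p,b,c$ be random vertices, and let $\cE$ be the event that $a \sim p$, $p \sim b$, and the other four pairs are non-adjacent. Its probability is $t_{\ind}(P_3\cup K_1;\mu)$. Instead of bounding this probability directly, we study
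\[ S = \EV\big[\one_{\cE}\,(d(a)+d(p)+d(b)+d(c))\big]. \]
The three lemmas of this section combine to give $S \le \ed{1}/8$.

\subsection{Adding a Fifth Vertex}
\begin{lem}\label{lem:count}
We have
\[ S \le t_{\ind}(P_3\cup K_2;\mu) + \ed{\tfrac34\,\delta(1-\delta)^2 + \tfrac14\,\gamma^2(2\sigma-3\delta)}. \]
\end{lem}
\begin{proof}
For a function $h$ of $(p,a,c)$, write
\[ \av{h} = \EV\big[\one\{p\sim a,\ c\in D(p,a)\}\, h\big]. \]
Say that a vertex has \textit{pattern} $ijk \in \{0,1\}^3$ if $i,j,k$ indicate its adjacency to $p,a,c$, in this order. Let $n_{ijk}$ be the weight of the vertices with that pattern, and for $k=0,1$ put
\[ \sigma_k = n_{10k}+n_{01k}, \qquad \gamma_k = n_{11k}. \]
The edge $(p,a)$ then has $\sigma=\sigma_0+\sigma_1$ and $\gamma=\gamma_0+\gamma_1$. The event $\cE$ says that $p\sim a$, that $c \in D(p,a)$, and that $b$ has pattern $100$. We will use two symmetries. Exchanging $a$ and $b$ preserves $\cE$. Exchanging $p$ and $a$ preserves $\av{\cdot}$, swaps $n_{10k}$ with $n_{01k}$, and fixes $\sigma_k$ and $\gamma_k$.

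Let $z$ be a fifth random vertex. Then $S$ is the expectation of $\one_{\cE}(\one_{z\sim a}+\one_{z\sim p}+\one_{z\sim b}+\one_{z\sim c})$. Write $S=S_0+S_1$, where $S_0$ is the contribution of $z\not\sim c$ and $S_1$ is that of $z\sim c$.

\medskip\noindent\textit{The case $z \not\sim c$.}
By the first symmetry we may replace $\one_{z\sim b}$ by $\one_{z\sim a}$. The second symmetry and the inequality $n_{100}n_{010}\le\sigma_0^2/4$ then give
\begin{equation}\label{eq:S0}
\begin{aligned}
S_0 = \av{n_{100}(n_{100}+2n_{010}+3\gamma_0)}
&= \av{\tfrac12\sigma_0^2+n_{100}n_{010}+\tfrac32\sigma_0\gamma_0} \\
&\le \av{\tfrac34\sigma_0^2+\tfrac32\sigma_0\gamma_0}.
\end{aligned}
\end{equation}

\medskip\noindent\textit{The case $z \sim c$.}
For a subset $T$ of the symbols $a,p,b$, let $q_T$ be the probability that $\cE$ holds, that $z\sim c$, and that among $a,p,b$ the vertex $z$ is adjacent to exactly those in $T$. Since $q_a=q_b$ and $q_{ap}=q_{pb}$,
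\[ S_1 = \sum_T (|T|+1)\,q_T = q_\emptyset+4q_a+2q_p+3q_{ab}+6q_{ap}+4q_{apb}. \]
On the other hand, summing $q_T$ over the sets $T$ that contain $a$ or $p$ gives
\[ q_a+q_p+q_{ab}+2q_{ap}+q_{apb} = \av{n_{100}(\sigma_1+\gamma_1)} = \tfrac12\av{\sigma_0(\sigma_1+\gamma_1)}. \]
Subtracting three times this identity from the previous one, we obtain
\begin{equation}\label{eq:S1}
S_1 = \tfrac32\av{\sigma_0(\sigma_1+\gamma_1)} + q_\emptyset + q_{apb} + (q_a-q_p).
\end{equation}

We treat the last three terms in turn. By definition, $q_\emptyset = t_{\ind}(P_3\cup K_2;\mu)$. In the event defining $q_{apb}$, the vertices $a$ and $b$ are adjacent to both ends of the edge $(z,p)$, while $c$ is adjacent to its first end only. Averaging over the two orientations of this edge gives
\begin{equation}\label{eq:dart}
q_{apb} \le \tfrac12\ed{\gamma^2\sigma}.
\end{equation}

In the event defining $q_a$, the vertices $c,z,a,p,b$ form an induced path, which we count from its three inner vertices. For random vertices $x_1,x_2,x_3$, let $\cP$ be the event that $x_1\sim x_2\sim x_3$ and $x_1\not\sim x_3$. Let $X$ be the weight of the vertices adjacent to $x_1$ but to neither of $x_2,x_3$, and let $Y$ be the weight of those adjacent to $x_3$ but to neither of $x_1,x_2$. By $2XY\le X^2+Y^2$ and symmetry,
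\[ q_a \le \EV[\one_{\cP}XY] \le \EV[\one_{\cP}X^2]. \]
The right side is the probability that $\cP$ holds and that two more random vertices $y,y'$ are both adjacent to $x_1$ but to neither of $x_2,x_3$. The part of this event with $y\not\sim y'$ has probability $q_p$, as we see by taking $(a,p,b,c,z)=(y,x_1,y',x_3,x_2)$. In the part with $y\sim y'$, take $(p,a,c)=(x_1,y,x_3)$. Then $p \sim a$ and $c \in D(p,a)$, the vertex $x_2$ has pattern $101$, and $y'$ has pattern $110$. Hence
\begin{equation}\label{eq:path}
q_a-q_p \le \av{n_{101}\gamma_0} = \tfrac12\av{\sigma_1\gamma_0}.
\end{equation}

\medskip\noindent\textit{Adding up.}
Since $\sigma_k,\gamma_k\ge0$, the terms in double brackets in \eqref{eq:S0}, \eqref{eq:S1} and \eqref{eq:path} have sum
\[ \tfrac34\av{\sigma_0^2+2\sigma_0\sigma_1+2\sigma_0\gamma+\tfrac23\sigma_1\gamma_0}
\le \tfrac34\av{\sigma^2+2\sigma\gamma}
= \tfrac34\ed{\delta\big((1-\delta)^2-\gamma^2\big)}. \]
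The factor $\delta$ in the last expression is the probability that $c\in D(p,a)$. Adding $q_\emptyset$ and \eqref{eq:dart} proves the lemma.
\end{proof}

\subsection{Pairs of Edges}
The next lemma refines Goodman's count of triples by degrees \cite{Goo59}, applied inside the set $D$.

\begin{lem}\label{lem:pair}
We have $t_{\ind}(P_3\cup K_2;\mu) \le \frac14\ed{\delta(\delta+\psi)^2}$.
\end{lem}
\begin{proof}
For an edge $(u,v)$ and a vertex $x\in D=D(u,v)$, let $m(x)$ be the weight of the neighbors of $x$ in $D$. A vertex $x \in D$, a neighbor of $x$ in $D$, and a non-neighbor of $x$ in $D$ form a $P_3$ if the last two are adjacent, and a $K_2\cup K_1$ otherwise. Therefore
\begin{equation}\label{eq:goodman}
t_{\ind}(P_3\cup K_2;\mu) + t_{\ind}(K_2\cup K_2\cup K_1;\mu) = \Big\langle \sum_{x\in D}\mu(x)\,m(x)\big(\delta-m(x)\big)\Big\rangle.
\end{equation}

We bound the second term on the left from below. The function $\psi$ is odd, and on $[-1,1]$ its derivative $(3\xi^2+\xi^4)/(1+2\xi^2+\xi^4)$ lies in $[0,1]$. So any two edges, with parameters $D,\delta,\xi$ and $D',\delta',\xi'$, satisfy
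\[ -\psi(\xi)-\psi(\xi') = \psi(-\xi)-\psi(\xi') \le \max\{0,-\xi-\xi'\} = 2\max\{0,\delta+\delta'-1\} \le 2\mu(D\cap D'). \]
Sum this inequality, with weights $\mu(u)\mu(v)\mu(u')\mu(v')$, over all pairs of ordered edges $(u,v)$, $(u',v')$ such that $u',v'\in D(u,v)$. The right side sums to $2\,t_{\ind}(K_2\cup K_2\cup K_1;\mu)$. The condition on the two edges is symmetric, so $\psi(\xi)$ and $\psi(\xi')$ contribute equally. Thus
\[ t_{\ind}(K_2\cup K_2\cup K_1;\mu) \ge -\Big\langle \psi \sum_{x\in D}\mu(x)\,m(x)\Big\rangle. \]
We substitute this in \eqref{eq:goodman} and use $m(s-m)\le s^2/4$, which holds for all real $m$ and $s$. This gives
\[ t_{\ind}(P_3\cup K_2;\mu) \le \Big\langle \sum_{x\in D}\mu(x)\,m(x)\big(\delta+\psi-m(x)\big)\Big\rangle \le \tfrac14\ed{\delta(\delta+\psi)^2}. \qedhere \]
\end{proof}

\subsection{An Inequality for a Single Edge}
\begin{lem}\label{lem:edge}
Let $\delta,\sigma,\gamma\ge0$ have sum $1$, and define $\xi$ and $\psi$ by \eqref{eq:psi}. Then
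\[ 6\delta(1-\delta)^2+2\delta(\delta+\psi)^2+2\gamma^2(2\sigma-3\delta) \le 1. \]
\end{lem}
\begin{proof}
From $2\delta=1-\xi$ we get
\[ 6\delta(1-\delta)^2+2\delta^3 = 1-\xi^3, \qquad 4\delta^2\psi = (1+\xi^2-2\xi)\psi = \xi^3-2\xi\psi. \]
Since $\xi^2\le1$, we also have $2\psi^2\le\xi\psi$ and $\xi\psi\ge\xi^4/2$. Hence
\[ 6\delta(1-\delta)^2+2\delta(\delta+\psi)^2 = 1-2\xi\psi+2\delta\psi^2 \le 1-\tfrac12(2-\delta)\,\xi^4. \]
This proves the lemma when $2\sigma\le3\delta$. Otherwise $\delta<1/2$, so the right side is at most $1-\frac34\xi^4$. In that case the four non-negative numbers $2\gamma$, $2\gamma$, $2(2\sigma-3\delta)$ and $1$ have sum $5-10\delta=5\xi$, and AM--GM gives
\[ 2\gamma^2(2\sigma-3\delta) \le \tfrac14\left(\tfrac54\,\xi\right)^4 \le \tfrac34\,\xi^4. \qedhere \]
\end{proof}

\subsection{Some Remarks}
The role of $\psi$ is easiest to see in triangle-free graphs, where $\gamma=0$. Goodman's count alone gives Lemma~\ref{lem:pair} with $0$ in place of $\psi$, and hence $8S\le\ed{1-\xi^3}$. This is too weak on edges with $\delta>1/2$. Such edges occur in nearly extremal graphs: in a disjoint union of two balanced complete bipartite graphs of slightly different sizes, $\xi$ takes opposite non-zero values on the two components. The odd function $\psi$ moves the excess from the edges of the smaller component to those of the larger one, and it is chosen so that the cubic terms cancel.

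The notation $\av{\cdot}$ and the averaging of squares over partially labeled configurations come from flag algebras \cite{Raz07}. Two of the differences whose squares we use, $X-Y$ and $\delta-2m(x)$ (the latter shifted here by $\psi$), appear in complemented form among the coordinates of the vectors in Hirst's certificate.

\section{Results}\label{sec:results}
\subsection{A Proof for the Paw Graph}
\begin{thm}[Hirst \cite{Hir14}]\label{thm:paw}
The paw satisfies $t_{\ind}(H_{\paw}) = 1/32$. Equivalently, $i(H_{\paw})=3/8$.
\end{thm}
\begin{proof}
The paw and its complement $P_3\cup K_1$ each have two automorphisms. By \eqref{eq:tind} it is enough to show that $t_{\ind}(P_3\cup K_1)=1/32$.

For the lower bound, take $G=K_2\cup K_2$. The event $\cE$ holds exactly when $a$ and $b$ both equal the neighbor of $p$ and $c$ lies on the other edge. It has probability $\frac14\cdot\frac14\cdot\frac12=\frac1{32}$.

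For the upper bound, let $G$ be any graph, and let $\mu$ be a weighting that maximizes $t=t_{\ind}(P_3\cup K_1;\mu)$. Then $t \ge t_{\ind}(P_3\cup K_1;G)$. We may assume $t>0$, so that $\ed{1}>0$. Lemma~\ref{lem:opt}, with $g$ the degree function of this fixed weighting, gives $S=4t\ed{1}$. By Lemmas~\ref{lem:count}, \ref{lem:pair} and \ref{lem:edge},
\[ 32\,t\ed{1} = 8S \le \ed{6\delta(1-\delta)^2+2\delta(\delta+\psi)^2+2\gamma^2(2\sigma-3\delta)} \le \ed{1}. \]
Hence $t\le1/32$.
\end{proof}

\subsection{A Proof for $K_{1,1,2}$}
\begin{thm}[Hirst \cite{Hir14}]\label{thm:K112}
The graph $K_{1,1,2}$ satisfies $t_{\ind}(K_{1,1,2}) = 12/125$. Equivalently, $i(K_{1,1,2})=72/125$.
\end{thm}
\begin{proof}
The equivalence follows from \eqref{eq:tind}, as $K_{1,1,2}$ has four automorphisms. The lower bound is the construction of \cite{BS94}: we have $t_{\ind}(K_{1,1,2};K_5)=5\cdot4\cdot3/5^4=12/125$.

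Now let $G$ be any graph. A triangle and a fourth vertex form a $K_4$ if that vertex is adjacent to all three vertices of the triangle. They form a $K_{1,1,2}$ in each of the three cases where it is adjacent to exactly two. So for every weighting $\mu$,
\[ 3\,t_{\ind}(K_{1,1,2};\mu) \le t_{\ind}(K_3;\mu)-t_{\ind}(K_4;\mu) =: \Phi(\mu). \]
We maximize $\Phi$ by the method of \cite{MS65,Bol76}. Each monomial of $\Phi$ is a product of the weights of distinct, pairwise adjacent vertices. Choose a maximizing weighting with the smallest support, and let $u,v$ be distinct vertices of the support. With the other weights held fixed,
\[ \Phi = A+B\mu(u)+B'\mu(v)+C\mu(u)\mu(v). \]
If $C\le0$, then $\Phi$ is convex on the segment where $\mu(u)+\mu(v)$ is constant, and an endpoint gives a maximizer with smaller support. So $C>0$, which forces $u\sim v$. The support is therefore a clique. By symmetry $B=B'$, and then $C>0$ forces $\mu(u)=\mu(v)$. Thus $\mu$ is uniform on a clique, say of order $r$, and
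\[ t_{\ind}(K_{1,1,2};G) \le \frac{\Phi(\mu)}{3} = \frac13\cdot\frac{(r-1)(r-2)}{r^2}\left(1-\frac{r-3}{r}\right) = \frac{(r-1)(r-2)}{r^3}. \]
For $r=1,\ldots,5$ the right side equals $0$, $0$, $2/27$, $3/32$ and $12/125$, the last being the largest. It decreases for $r\ge5$, because its derivative is $(7-(r-3)^2-4)/r^4<0$ there.
\end{proof}

\section{Conclusion and Open Problems}
The inequality $S\le\ed{1}/8$ holds for every weighted graph, and optimality of the weighting is used only once, to remove the degrees from $S$. It would be interesting to know whether the same device works for other graphs with an isolated vertex, and whether tracking the slack in Section~\ref{sec:method} gives a computer-free proof of the stability theorem in \cite{PST19}.

Our arguments say nothing about $P_4$, whose inducibility remains open as far as we know. The bounds recorded in \cite{BGLLPS26} are $0.2014\ldots\le i(P_4)\le0.2045\ldots$. The lower bound is a construction of Even-Zohar and Linial \cite{EL15}, and the upper bound is a flag algebra computation.

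\begin{thebibliography}{99}

\bibitem{BGLLPS26}
Levente Bodn\'ar, Jun Gao, Jared Le\'on, Xizhi Liu, Oleg Pikhurko, and Shumin Sun.
\newblock The inducibility of 6-vertex graphs.
\newblock arXiv:2606.00290, 2026.

\bibitem{Bol76}
B\'ela Bollob\'as.
\newblock On complete subgraphs of different orders.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 79:19--24, 1976.

\bibitem{BS94}
Jason~I. Brown and Alexander Sidorenko.
\newblock The inducibility of complete bipartite graphs.
\newblock {\em J. Graph Theory}, 18(6):629--645, 1994.

\bibitem{EL15}
Chaim Even-Zohar and Nati Linial.
\newblock A note on the inducibility of 4-vertex graphs.
\newblock {\em Graphs Combin.}, 31(5):1367--1380, 2015.

\bibitem{Exo86}
Geoffrey Exoo.
\newblock Dense packings of induced subgraphs.
\newblock {\em Ars Combin.}, 22:5--10, 1986.

\bibitem{Goo59}
A.~W. Goodman.
\newblock On sets of acquaintances and strangers at any party.
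\newblock {\em Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{Hir14}
James Hirst.
\newblock The inducibility of graphs on four vertices.
\newblock {\em J. Graph Theory}, 75(3):231--243, 2014. arXiv:1109.1592.

\bibitem{LMZ26}
Xizhi Liu, Jie Ma, and Tianming Zhu.
\newblock The inducibility of Tur\'an graphs.
\newblock arXiv:2601.10548, 2026.

\bibitem{LMR23}
Xizhi Liu, Dhruv Mubayi, and Christian Reiher.
\newblock The feasible region of induced graphs.
\newblock {\em J. Combin. Theory Ser. B}, 158:105--135, 2023. arXiv:2106.16203.

\bibitem{MS65}
T.~S. Motzkin and E.~G. Straus.
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{PST19}
Oleg Pikhurko, Jakub Slia\v{c}an, and Konstantinos Tyros.
\newblock Strong forms of stability from flag algebra calculations.
\newblock {\em J. Combin. Theory Ser. B}, 135:129--178, 2019.

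\bibitem{PG75}
Nicholas Pippenger and Martin~Charles Golumbic.
\newblock The inducibility of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 19(3):189--203, 1975.

\bibitem{Raz07}
Alexander~A. Razborov.
\newblock Flag algebras.
\newblock {\em J. Symbolic Logic}, 72(4):1239--1282, 2007.

\end{thebibliography}

\end{document}
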